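\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Fact}{Fact}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}

\title{Almost embeddings of $3$-connected graphs\\ and their winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is an almost embedding if disjoint cells have disjoint images. We determine all collections of winding numbers and Wu numbers realized by almost embeddings of a $3$-connected graph in the plane. This solves a problem of Alkin, Miroshnikov and Skopenkov for all $3$-connected graphs, among which the answer was known for $K_4$. For $K_5$ minus an edge, the case singled out by these authors, we show that Garaev's relation is the only restriction. The proof rests on an extension of Whitney's theorem: in the sphere, every almost embedding of a $3$-connected graph other than $K_4$ can be deformed, through almost embeddings, into an embedding.
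\end{abstract}

\section{Introduction}

The subject of this paper is drawings of graphs in which an edge may cross only itself and the edges adjacent to it. Let $\Gamma$ be a finite simple graph. A continuous map $f$ from $\Gamma$ to a surface is an \emph{almost embedding} if any two disjoint cells of $\Gamma$ (vertices or closed edges) have disjoint images. A homotopy through almost embeddings is an \emph{almost isotopy}. By the Hanani--Tutte theorem \cite{Tutte70}, a graph with an almost embedding in the plane is planar. Nevertheless, an almost embedding can differ from every embedding. To measure the difference one takes an oriented cycle $C$ and a vertex $v\notin C$, and considers the winding number $w_f(C,v)$ of the closed curve $f(C)$ around $f(v)$. For embeddings these numbers are $0$ or $\pm1$, while for almost embeddings they are unbounded.

Alkin, Miroshnikov and Skopenkov \cite{AMS} (see also \cite{ABMNS}) posed the problem of describing, for a given graph, the collections of winding numbers that occur. They asked the same question for the more general Wu numbers. For $K_4$ there are four winding numbers, and their sum is odd by the topological Radon theorem. Alkin and Miroshnikov \cite{AM} proved that there is no other restriction. One might expect the answer always to consist of linear relations and parity conditions, since these are what the homology of the space of pairs of points provides. Garaev \cite{Garaev} showed that this is not so. For the graph $K_5-e$ obtained from $K_5$ by deleting the edge $45$, he proved geometrically that
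\begin{equation}\label{eq:garaev}
w_f(123,4)-w_f(123,5)=\pm1,
\end{equation}
although homology says only that the left-hand side is odd. The realization problem for $K_5-e$ is the subject of a separate conjecture in \cite{AMS}. To our knowledge, $K_4$ was the only $3$-connected graph for which the problem had been solved.

Here we solve it for all $3$-connected graphs. Fix an embedding of $\Gamma$ in the oriented sphere. As we explain in section \ref{sec:prelim}, all winding numbers of $f$ are encoded in a formal sum of faces,
\[
\lambda(f)=\sum_F\lambda_F(f)\,[F],\qquad \lambda_F(f)=-w_f(\partial F,v),\quad v\notin F.
\]
For an oriented edge $e$ let $\delta e$ be the face on its left minus the face on its right. We prove that for $\Gamma\neq K_4$ the possible values of $\lambda(f)$ are exactly
\begin{equation}\label{eq:main}
\pm\Big([F]+\sum_{e\in S}n_e\,\delta e\Big),\qquad n_e\in\bbZ,
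\end{equation}
where $F$ is a face and $S$ is a set of edges of one of two types:
\begin{itemize}
\item[(I)] any two edges of $S$ share a vertex, and each edge of $S$ has an end on $F$;
\item[(II)] $S$ consists of all edges spanned by a $3$-valent vertex of $F$ and its three neighbours.
\end{itemize}
We call such a pair $(F,S)$ \emph{admissible}. In particular $\sum_F\lambda_F(f)=\pm1$, which extends \eqref{eq:garaev} to every $3$-connected graph other than $K_4$. Graphs of lower connectivity are not treated here.

The plan of the paper is the following. Section \ref{sec:examples} illustrates the answer on several small graphs. In section \ref{sec:prelim} we collect the facts we need about faces and arcs. In section \ref{sec:sphere} we study almost embeddings in the sphere, first for a wheel and then for all $3$-connected graphs. In section \ref{sec:plane} we return to the plane, record the position of the point at infinity by arrows on a tree, and obtain the main result, Theorem \ref{thm:main}. Wu numbers are discussed in section \ref{sec:wu}.

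\section{Examples}\label{sec:examples}

Before giving the proofs we look at what \eqref{eq:main} says in a few cases. Join two faces whenever they share an edge of $S$. The integer combinations of the $\delta e$, $e\in S$, are then the formal sums whose coefficients add up to zero on each connected component. This makes \eqref{eq:main} easy to evaluate.

\subsection{The graph $K_5-e$}

This graph is the triangular bipyramid and has six faces. The vertex $4$ is $3$-valent, and with its neighbours it spans a copy of $K_4$. The six edges of this copy connect all six faces. Therefore \emph{six integers occur as the coefficients $\lambda_F(f)$ if and only if their sum is $\pm1$}. By \eqref{eq:cycle} below this sum is, up to sign, the left-hand side of \eqref{eq:garaev}. Thus Garaev's relation is the only restriction.

\subsection{The cube and the octahedron}

For the cube, a vertex outside a face has only one neighbour on that face, and there are no triangles. Every admissible set $S$ therefore consists of edges at a single vertex of $F$. A formal sum is realized if and only if its coefficients add up to $\pm1$ and it is supported on the three faces around one vertex.

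For the octahedron there are two families. The coefficients must again add up to $\pm1$. The support must lie either in the four faces around a vertex, or in a face together with its three neighbours. For both graphs the realizable set is a finite union of affine lattices of small rank, so it cannot be described by linear equations and congruences alone.

\subsection{The exceptional graph $K_4$}

For $K_4$ the sum $\sum_F\lambda_F(f)$ can be any odd integer \cite{AM}. The exclusion of $K_4$ from \eqref{eq:main} is therefore necessary. In our argument it originates in the first step of Lemma \ref{lem:connected}.

\section{Faces, winding numbers and arcs}\label{sec:prelim}

From now on $\Gamma$ is a $3$-connected planar simple graph. By Whitney's theorem its embedding in $S^2=\bbR^2\cup\{\infty\}$ is unique up to a homeomorphism of the sphere. We fix one embedding, and call another one \emph{positive} if the two differ by an orientation-preserving homeomorphism. The boundary $\partial F$ of a face is oriented so that $F$ is on its left. Whitney's theorem and the following fact can be found in \cite{MT}.

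\begin{Fact}\label{fact:faces}
Each face of $\Gamma$ is bounded by a cycle, and deleting the vertices of this cycle leaves a non-empty connected graph. Two distinct faces are disjoint, meet in one vertex, or meet in one edge.
\end{Fact}

Let $f:\Gamma\to\bbR^2$ be an almost embedding. By Fact \ref{fact:faces}, the vertices outside a face $F$ are mapped into one connected set disjoint from $f(\partial F)$. Hence $\lambda_F(f)=-w_f(\partial F,v)$ does not depend on the choice of $v\notin F$. Now let $C$ be any cycle and $v\notin C$. Let $D$ be the disc which is bounded by $C$ and does not contain $v$, and orient $C$ as $\partial D$. Then
\begin{equation}\label{eq:cycle}
w_f(C,v)=-\sum_{F\subset D}\lambda_F(f).
\end{equation}
So $\lambda(f)$ carries the same information as the collection of all winding numbers. A positive embedding with outer face $F$ has $\lambda=[F]$, and a reflection of the plane changes $\lambda$ to $-\lambda$.

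For an edge $e=ab$ we write $\Gamma_e$ for the graph obtained by deleting the vertices $a$ and $b$. It is the union of the cells disjoint from $e$.

\begin{lemma}\label{lem:simple}
Every almost embedding in $\bbR^2$ or $S^2$ is almost isotopic, in the same surface, to one in which each edge is a simple polygonal arc.
\end{lemma}

\begin{proof}
We treat the edges one at a time. Any homotopy of $f(e)$ with fixed ends in the complement of $f(\Gamma_e)$ is an almost isotopy. After a small homotopy, $f(e)$ is polygonal, has finitely many transversal double points, and does not return to its ends. Take the first double point along $f(e)$. Push the later strand back along the initial part of the path and over its starting point. This removes one double point and creates none. Repeating the step makes $f(e)$ simple.
\end{proof}

Next we recall some standard properties of arcs. Let $P\subset S^2$ be a finite set with at least four points. A \emph{$P$-arc} is a simple arc joining two distinct points of $P$ and otherwise avoiding $P$. A \emph{$P$-homotopy} keeps the ends fixed and keeps the rest of the path away from $P$. A \emph{crossing} of two $P$-arcs is a common interior point. A \emph{bigon} is a disc with no point of $P$ in its interior, bounded by one subarc of each arc. We require one of its two corners to be a crossing; the other is a crossing or a common end.

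\begin{Fact}[see {\cite[Chapters 1 and 2]{FM}}]\label{fact:arcs}
Give $S^2\setminus P$ a complete hyperbolic metric of finite area.
\begin{enumerate}
\item[(a)] Every $P$-arc is $P$-homotopic to a unique geodesic $P$-arc. Disjoint arcs have disjoint geodesic representatives. Two distinct geodesic arcs cross transversally, finitely often, and form no bigon.
\item[(b)] Suppose that two $P$-arcs have finitely many crossings, all transversal, and at least one. If they are $P$-homotopic to arcs without crossings, then they form a bigon.
\item[(c)] Two $P$-arcs which lie in an open disc containing only two points of $P$ are $P$-homotopic. Two $P$-homotopic arcs without crossings bound a disc with no point of $P$ in its interior.
\end{enumerate}
\end{Fact}

We identify the vertices of $\Gamma$ with their images and denote their set by $V$. If the edges of an almost embedding are simple, then they are $V$-arcs. By Fact \ref{fact:arcs}(a), replacing them with their geodesic representatives gives another almost embedding in $S^2$. We call an almost embedding of this form \emph{taut}.

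\section{Almost embeddings in the sphere}\label{sec:sphere}

In this section $\Gamma$ has at least five vertices. We show that a taut almost embedding has no crossings at all. Only adjacent edges $ab$ and $ac$ can cross, and the argument depends on whether $\{a,b,c\}$ separates $\Gamma$.

\subsection{Non-separating pairs of edges}

\begin{lemma}\label{lem:connected}
Let $g:\Gamma\to S^2$ be a taut almost embedding, and let $ab$ and $ac$ be two edges. If $R=\Gamma\setminus\{a,b,c\}$ is connected, then $g(ab)$ and $g(ac)$ do not cross.
\end{lemma}

\begin{proof}
Both $b$ and $c$ have valency at least three, so each has a neighbour in $R$. We claim that there are edges $bs$ and $ct$ with $s,t\in R$ and $s\neq t$. Otherwise $b$ and $c$ have the same unique neighbour $s$ in $R$. Then $\{a,s\}$ separates $\{b,c\}$ from $R\setminus s$, which is non-empty because $|V|\geq5$. This contradicts $3$-connectivity.

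Let $\alpha_b$ be the part of $g(bs)$ from $b$ to its first point $p$ on $g(R)$. Similarly, follow $g(ct)$ from $c$ to its first point on $g(R)$, and continue to $p$ along a simple arc in $g(R)$. Call the result $\alpha_c$. Since $g(bs)$ and $g(ct)$ are disjoint, $\alpha=\alpha_b\cup\alpha_c$ is a simple arc from $b$ to $c$. It avoids $a$, and
\[
g(ab)\cap\alpha_c=\emptyset,\qquad g(ac)\cap\alpha_b=\emptyset .
\]

Put $P=\{a,b,c,p\}$. The complement of $\alpha$ is an open disc, so we can join $a$ to $b$ and to $c$ by arcs $\beta_b$ and $\beta_c$ which do not cross each other and meet $\alpha$ only at its ends. The arcs $g(ab)$ and $\beta_b$ lie in the open disc $S^2\setminus\alpha_c$, which contains just two points of $P$. By Fact \ref{fact:arcs}(c) they are $P$-homotopic. The same holds for $g(ac)$ and $\beta_c$ in the disc $S^2\setminus\alpha_b$.

Suppose that $g(ab)$ and $g(ac)$ cross. By Fact \ref{fact:arcs}(b) they form a bigon with respect to $P$. The connected set $g(R)$ misses the boundary of this bigon and contains $p$, so it lies outside the bigon. Hence the interior of the bigon contains no vertex of $\Gamma$. This is impossible for a taut map.
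\end{proof}

\subsection{The wheel with four spokes}

Let $W$ be the wheel with hub $h$ and rim $1234$.

\begin{lemma}\label{lem:wheel}
A taut almost embedding of $W$ is an embedding.
\end{lemma}

\begin{proof}
Lemma \ref{lem:connected} applies to all pairs of adjacent edges except the pairs of opposite spokes. So the rim is embedded, and the spokes, apart from their outer ends, lie in one open disc $D$ bounded by it. Suppose that two opposite spokes cross. Follow one of them from $h$ to its first crossing with the other, and return to $h$ along the other. This is a simple closed curve in $D$ through $h$. Since $h$ is the only vertex in $D$, the curve bounds a bigon, a contradiction.
\end{proof}

\subsection{$3$-connected graphs}

\begin{theorem}\label{thm:sphere}
Let $\Gamma\neq K_4$ be a $3$-connected planar graph.
\begin{enumerate}
\item[(a)] If $f:\Gamma\to S^2$ is an almost embedding with simple edges, then there is an embedding $g:\Gamma\to S^2$ such that $g(e)$ is $V$-homotopic to $f(e)$ for every edge $e$.
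\item[(b)] Every almost embedding $\Gamma\to S^2$ is almost isotopic to an embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $g$ be the taut almost embedding obtained from $f$, and suppose that $g(ab)$ and $g(ac)$ cross. By Lemma \ref{lem:connected}, $\Gamma\setminus\{a,b,c\}$ is disconnected. By $3$-connectivity each of its components is adjacent to all of $a,b,c$. As $\Gamma$ has no $K_{3,3}$ minor, there are exactly two components, $R_1$ and $R_2$.

Choose vertices $s_i\in R_i$. We draw the wheel $W$ with hub $a$ and rim $b\,s_1\,c\,s_2$ as follows. Two of the spokes are $g(ab)$ and $g(ac)$. For $v\in\{a,b,c\}$, the edge $s_iv$ is a simple arc contained in the image of a path from $s_i$ to $v$ whose vertices other than $v$ lie in $R_i$. Disjoint cells of $W$ are drawn within the images of disjoint subgraphs of $\Gamma$, so this is an almost embedding of $W$ with simple edges.

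Put $P=\{a,b,c,s_1,s_2\}$. By Lemma \ref{lem:wheel}, $g(ab)$ and $g(ac)$ are $P$-homotopic to arcs without crossings. By Fact \ref{fact:arcs}(b) they form a bigon with respect to $P$. Each set $g(R_i)$ is connected, misses the boundary of the bigon and contains $s_i$. So the interior of the bigon contains no vertex of $\Gamma$, contrary to tautness. Hence $g$ is an embedding.

(b) By Lemma \ref{lem:simple} we may assume that the edges of $f$ are simple and polygonal. Take $g$ as in (a), and isotope it, keeping $V$ fixed, to be polygonal and in general position with respect to $f$. Suppose that some edge of $f$ crosses some edge of $g$. By Fact \ref{fact:arcs}(b) these two form a bigon. Among all bigons between an edge of $f$ and an edge of $g$ choose one which is minimal under inclusion, say between $f(e)$ and $g(e')$.

A strand of $f(e)$ or of $f(\Gamma_e)$ inside this bigon would have both ends on the side contained in $g(e')$. A strand of $g(\Gamma)$ inside it would have both ends on the other side. Either would cut off a smaller bigon, so there are no such strands. Pushing $f(e)$ across the bigon is therefore an almost isotopy. It keeps $f(e)$ simple and reduces the number of crossings between $f$ and $g$.

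After finitely many steps no such crossings remain. By Fact \ref{fact:arcs}(c), $f(e)$ and $g(e)$ then bound a disc with no vertex in its interior. The set $f(\Gamma_e)$ misses its boundary, and hence the whole disc. We can thus move the edges $f(e)$ onto the edges $g(e)$ one after another.
\end{proof}

\section{Almost embeddings in the plane}\label{sec:plane}

The deformations of section \ref{sec:sphere} may drag edges across $\infty$, and this changes the winding numbers. We now keep track of these changes. In sections \ref{sub:tree} and \ref{sub:two}, $\Gamma\neq K_4$ and $f:\Gamma\to\bbR^2$ is an almost embedding.

\subsection{Arrows on a tree}\label{sub:tree}

An almost isotopy in the plane preserves $\lambda(f)$, so we may assume that the edges of $f$ are simple. Let $g$ be the embedding given by Theorem \ref{thm:sphere}(a), perturbed if necessary to avoid $\infty$. After reflecting both maps, which changes only the sign of $\lambda(f)$, we may assume that $g$ is positive.

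The universal cover of $S^2\setminus V$ is the hyperbolic plane. The lifts of the edges of $g$ are disjoint lines, and they cut this plane into lifts of faces. Let $T$ be the dual tree. To avoid confusion with $\Gamma$, we call its vertices \emph{nodes} and its edges \emph{links}. A node $o$ is labelled by a face $F_o$, and a link is labelled by an edge of $\Gamma$. The links at $o$ carry the edges of $F_o$, each exactly once.

Fix a lift $x$ of the point $\infty$, and let $o_x$ be the node containing it. For each edge $e$ fix a $V$-homotopy $h_e$ from $g(e)$ to $f(e)$. It takes a lift $\ell$ of $g(e)$ to a lift $\ell'$ of $f(e)$. The lift $\ell'$ is a simple line with the same two ends on the circle at infinity as $\ell$. A side of $\ell$ corresponds to the side of $\ell'$ which borders the same interval of this circle. On the link dual to $\ell$ we put an arrow. It points to the side of $\ell$ corresponding to the side of $\ell'$ that contains $x$.

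We say that two links \emph{diverge} if each points away from the other.

\begin{lemma}\label{lem:arrows}
The arrows have the following properties.
\begin{enumerate}
\item[(a)] Only finitely many links point away from any given node.
\item[(b)] For every node $o$,
\begin{equation}\label{eq:arrows}
\lambda(f)=[F_o]+\sum_{m}\big([F_{\mathrm{head}(m)}]-[F_{\mathrm{tail}(m)}]\big),
\end{equation}
where the sum is over the links $m$ pointing away from $o$.
\item[(c)] The labels of two diverging links are distinct edges with a common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient the edges of $\Gamma$ and regard $h_e$ as a $2$-chain in $S^2$ with boundary $f(e)-g(e)$. Let $n_e$ be its degree at $\infty$. The set $h_e^{-1}(\infty)$ is compact and disjoint from $h_e^{-1}(V)$, so only finitely many lifts of $h_e$ pass through $x$. The number $n_e$ is the sum of their degrees at $x$. For the lift running from $\ell$ to $\ell'$, this degree is $1$ if $x$ is to the right of $\ell$ and to the left of $\ell'$. It is $-1$ in the opposite situation, and $0$ otherwise. It is thus non-zero exactly when the link dual to $\ell$ points away from $o_x$. This proves (a) for $o_x$, and shows that the sum in \eqref{eq:arrows} for $o=o_x$ equals $\sum_e n_e\,\delta e$.

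The curve $f(\partial F)$ bounds the chain $g(F)+\sum_{e\subset\partial F}\pm h_e$, where the sign is $+$ if $F$ is on the left of $e$. This chain misses the vertices outside $F$, so $\lambda_F(f)$ is its degree at $\infty$. Hence $\lambda(f)=[F_{o_x}]+\sum_e n_e\,\delta e$, which is (b) for $o_x$. When $o$ is replaced by a neighbouring node, only the link between the two enters or leaves the sum, and the right-hand side of \eqref{eq:arrows} does not change. So (a) and (b) hold for all nodes.

For (c), take distinct lines $\ell_1,\ell_2$ whose labels are equal or disjoint. The lines $\ell_1'$ and $\ell_2'$ are then disjoint, because $f$ is an almost embedding with simple edges. Let $H_i$ be the side of $\ell_i$ not containing the other line, and let $H_i'$ be the corresponding side of $\ell'_i$. The regions $H_1'$ and $H_2'$ are cut off by disjoint lines and border disjoint open intervals of the circle. They are therefore disjoint, and $x$ cannot lie in both. So the two links do not diverge.
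\end{proof}

\subsection{The two types of admissible pairs}\label{sub:two}

Let $S(o)$ be the set of labels of the links pointing away from the node $o$. By \eqref{eq:arrows}, $\lambda(f)-[F_o]$ is an integer combination of the $\delta e$ with $e\in S(o)$. It remains to choose $o$ well.

\begin{lemma}\label{lem:typeI}
If no two edges of $S(o)$ are disjoint, then $(F_o,S(o))$ is admissible of type (I).
\end{lemma}

\begin{proof}
Let $m$ be a link with label $e$ pointing away from $o$. Let $m'$ be the first link on the path from $o$ through $m$. Its label $e'$ is an edge of $F_o$. If $m'$ points away from $o$, then $e'\in S(o)$. Otherwise $m'$ and $m$ diverge. In both cases $e$ meets $e'$, so $e$ has an end on $F_o$.
\end{proof}

\begin{lemma}\label{lem:typeII}
Suppose that $S(o)$ contains two disjoint edges for every node $o$. Then there are a node $o$ and an admissible pair $(F_o,S)$ of type (II) with $S(o)\subset S$.
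\end{lemma}

\begin{proof}
\emph{Step 1: four links on a path.} For each node $o$ choose two links with disjoint labels pointing away from $o$. They do not diverge, by Lemma \ref{lem:arrows}(c), so they lie on one path starting at $o$. Let $\sigma(o)$ be the node following $o$ on this path.

Let $K$ be the finite subtree spanned by $o_x$ and the links pointing away from $o_x$. All links outside $K$ point towards $K$, so $\sigma$ maps the nodes of $K$ to nodes of $K$. The tree $K$ has more nodes than links. Hence two adjacent nodes are exchanged by $\sigma$. The pairs chosen at these two nodes give four distinct links which lie on one path in the order
\[
k_2,\ \ldots,\ k_1,\ \ldots,\ m_1,\ \ldots,\ m_2,
\]
with $k_1,k_2$ pointing to the left and $m_1,m_2$ pointing to the right. The labels of $k_1,k_2$ are disjoint, and so are the labels of $m_1,m_2$. Each $k_i$ diverges from each $m_j$. By Lemma \ref{lem:arrows}(c) the four labels form a $4$-cycle, and we may write them as
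\[
k_2:\ ab,\qquad k_1:\ sc,\qquad m_1:\ sb,\qquad m_2:\ ac .
\]
Let $S$ be the set of all edges spanned by $\{s,a,b,c\}$.

\emph{Step 2: $S(o)\subset S$ for every node $o$ of the path between $k_1$ and $m_1$.} Let $n$ point away from $o$. If $n$ is not in the branch of $T$ at $o$ which contains $k_1$ and $k_2$, then it diverges from both of them. Its label then meets both $sc$ and $ab$, and so belongs to $S$. Otherwise $n$ diverges from $m_1$ and $m_2$, with the same conclusion. In particular, all links between $k_1$ and $m_1$ have labels in $S$, since each points away from its own tail.

\emph{Step 3: both faces at the edge $sc$ contain $a$ or $b$.} These faces are the labels of the two ends of $k_1$. It is enough to show that each of the two links next to $k_1$ on the path has a label which meets $\{a,b\}$. Neither label is $sc$, and every other edge of $S$ meets $\{a,b\}$. The link on the right of $k_1$ has its label in $S$ by Step 2. So does the link on the left, if it points to the left. If it points to the right, it diverges from $k_2$, and its label meets $ab$ by Lemma \ref{lem:arrows}(c).

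\emph{Step 4: $s$ is $3$-valent.} By Fact \ref{fact:faces} the two faces at $sc$ have only this edge in common. So one of them, $L$, contains $a$ and not $b$, while the other, $F$, contains $b$ and not $a$. By the symmetric argument at $m_1$, one face $L'$ at $sb$ contains $a$, and the other contains $c$. The latter shares the three vertices $s,b,c$ with $F$, so it equals $F$.

The faces $L$ and $L'$ are distinct, as only $L'$ contains $b$. They share the vertices $s$ and $a$, so $sa$ is an edge of both. The faces $F$, $L$, $L'$ now occupy the corners $(sb,sc)$, $(sc,sa)$, $(sa,sb)$ at $s$, and these corners close up. Hence $s$ is $3$-valent with neighbours $a,b,c$. Finally, let $o$ be the tail of $k_1$. Then $s\in F_o$, and $S(o)\subset S$ by Step 2.
\end{proof}

\subsection{Construction of almost embeddings}

We use the familiar finger moves, as in \cite{AMS}. Suppose that $f(e)$ can be joined to $\infty$ by a path avoiding $f(\Gamma_e)$. We then say that $e$ \emph{reaches infinity}. In this case we can insert into $f(e)$ a loop which follows the path until it is close to $\infty$, circles $\infty$ several times, and comes back. The result is an almost embedding, and $\lambda$ changes by any prescribed multiple of $\delta e$. If $e'$ is adjacent to $e$, the move does not alter $f(\Gamma_{e'})$. So it can be applied independently to pairwise adjacent edges which reach infinity.

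\begin{lemma}\label{lem:construct}
If $(F,S)$ is admissible, then every formal sum \eqref{eq:main} equals $\lambda(f)$ for some almost embedding $f:\Gamma\to\bbR^2$.
\end{lemma}

\begin{proof}
A reflection takes care of the sign. Start with a positive embedding with outer face $F$, for which $\lambda=[F]$. An edge with an end on $F$ reaches infinity through $F$. This settles type (I).

For type (II), let $s\in F$ be the $3$-valent vertex and $a,b,c$ its neighbours. Choose a closed disc $\Delta\subset S^2$ which has $s$ and $\infty$ in its interior and meets the graph only in initial segments of $sa$, $sb$ and $sc$. Let $\tau$ be a Dehn twist supported in a thin collar of $\partial\Delta$ inside $\Delta$. Replace each of the three segments by its image under a power of $\tau$, choosing the three powers independently. The only new intersections are between edges at $s$, so we obtain an almost embedding. It changes $\lambda$ by an arbitrary integer combination of $\delta(sa)$, $\delta(sb)$ and $\delta(sc)$. Moreover, all three edges remain simple.

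Suppose that $ab$ is an edge. The image of $\Gamma_{ab}$ meets $\Delta$ in a single simple arc from $s$ to $\partial\Delta$, and the complement of this arc in $\Delta$ is connected. We can therefore go from $a$ along $sa$ to $\partial\Delta$, and then inside $\Delta$ to $\infty$, without meeting the image of $\Gamma_{ab}$. So $ab$ reaches infinity. The same holds for $bc$ and $ca$, if they are present. These edges are pairwise adjacent, and finger moves on them give the remaining terms of \eqref{eq:main}.
\end{proof}

\subsection{The list of winding numbers}

\begin{theorem}\label{thm:main}
Let $\Gamma\neq K_4$ be a $3$-connected planar simple graph. A formal sum of faces $\lambda$ equals $\lambda(f)$ for some almost embedding $f:\Gamma\to\bbR^2$ if and only if
\[
\lambda=\pm\Big([F]+\sum_{e\in S}n_e\,\delta e\Big)
\]
for an admissible pair $(F,S)$ and integers $n_e$. The winding numbers of $f$ are then given by \eqref{eq:cycle}.
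\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:arrows}, applied at the node provided by Lemma \ref{lem:typeI} or Lemma \ref{lem:typeII}. Sufficiency is Lemma \ref{lem:construct}.
\end{proof}

The coefficients of each $\delta e$ add up to zero, so $\sum_F\lambda_F(f)=\pm1$. Together with \eqref{eq:cycle} this gives
\[
w_f(C,u)-w_f(C,v)=\pm1
\]
whenever the cycle $C$ separates the vertices $u$ and $v$ in the embedding of $\Gamma$. For $K_5-e$ we recover \eqref{eq:garaev}, which was not used in the proof.

\section{Wu numbers}\label{sec:wu}

Let $\widetilde\Gamma\subset\Gamma\times\Gamma$ be the union of the products of pairs of disjoint cells. The \emph{Wu number} of an almost embedding $f:\Gamma\to\bbR^2=\mathbb{C}$ on a $1$-cycle of $\widetilde\Gamma$ is the degree, on that cycle, of the map
\[
(y,z)\mapsto\frac{f(y)-f(z)}{|f(y)-f(z)|}.
\]
The square of this map is symmetric in $y$ and $z$. It therefore descends to the two-particle configuration space $\mathcal{D}^2(\Gamma)=\widetilde\Gamma/S_2$, and defines a homomorphism $\varphi_f:H_1(\mathcal{D}^2(\Gamma))\to\bbZ$. Each Wu number is half of a value of $\varphi_f$.

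We need the following computation. It is due to Ko and Park \cite{KP}; an elementary proof is given in \cite{HKRS} and \cite[Chapter 2]{Sawicki}.

\begin{Fact}\label{fact:H1}
If $\Gamma$ is a $3$-connected planar simple graph with first Betti number $\beta_1$, then $H_1(\mathcal{D}^2(\Gamma))\cong\bbZ^{\beta_1+1}$.
\end{Fact}

Let $\varphi_F$ denote the homomorphism of a positive embedding with outer face $F$.

\begin{theorem}\label{thm:wu}
For every almost embedding $f$ of a $3$-connected planar graph in the plane,
\[
\varphi_f=\sum_F\lambda_F(f)\,\varphi_F .
\]
Hence, for $\Gamma\neq K_4$, the realizable collections of Wu numbers are exactly those obtained by substituting the formal sums \eqref{eq:main} into this formula.
\end{theorem}

\begin{proof}
For each face $F$ let $c_F$ be the cycle in $\mathcal{D}^2(\Gamma)$ on which one point goes around $\partial F$ while the other stays at a vertex outside $F$. Then $\varphi_f(c_F)=-2\lambda_F(f)$. In particular, $\varphi_{F'}(c_F)$ equals $-2$ if $F'=F$ and $0$ otherwise, so the classes $c_F$ are linearly independent. There are $\beta_1+1$ faces, and by Fact \ref{fact:H1} the $c_F$ span $H_1(\mathcal{D}^2(\Gamma))$ over $\mathbb{Q}$. The two sides of the formula agree on every $c_F$, and so they are equal.
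\end{proof}

\section{Summary and outlook}

For a $3$-connected planar graph other than $K_4$ we have shown that:
\begin{enumerate}
\item in the sphere, every almost embedding is almost isotopic to an embedding;
\item in the plane, the winding numbers of the faces add up to $\pm1$;
\item the realizable winding numbers are exactly those given by \eqref{eq:main}, and they determine all Wu numbers.
\end{enumerate}
Together with the known case of $K_4$ \cite{AM}, this answers the realization problem of \cite{AMS} for all $3$-connected graphs. Two questions remain open.

\medskip\noindent\textbf{Problem 1.} Describe the winding numbers for graphs with $2$-vertex cuts. Theorem \ref{thm:sphere} does not extend to them as it stands. For $K_{3,3}$ minus an edge, which is a subdivision of $K_4$, the difference analogous to \eqref{eq:garaev} takes all odd values \cite{AMS}.

\medskip\noindent\textbf{Problem 2.} Classify the almost embeddings of a $3$-connected graph in the plane up to almost isotopy. The same formal sum can come from different admissible pairs, and we have not determined when the corresponding drawings are almost isotopic.

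\end{document}
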